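# A short proof of the Lupton–Smith theorem on rational homotopy groups of function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupton and Smith identified the rational homotopy groups of based and free function spaces with the homology of complexes of Lie derivations. We deduce their theorem directly from Quillen's equivalence of homotopy categories. The proof needs no model of the function space, no Maurer–Cartan theory, and no comparison of relative homotopies.

## 1. The theorem

Spaces are based and compactly generated, and $X,Y,B$ denote simply connected CW complexes. A *dgl* is a positively graded differential Lie algebra over $\mathbb Q$. It is *free* if its underlying graded Lie algebra is a free Lie algebra $\mathbb L(W)$.

Let $\varphi\colon L\to K$ be a dgl map; we then call $K$ a dgl *under* $L$. The complex $\operatorname{Der}(L,K)$ consists of the linear maps $\theta\colon L\to K$, of any degree, such that
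$$\theta[x,x']=[\theta x,\varphi x']+(-1)^{|\theta||x|}[\varphi x,\theta x'].$$
Its differential is $D\theta=d\theta-(-1)^{|\theta|}\theta d$. For $y\in K$ put $(\operatorname{ad}y)(x)=[y,\varphi x]$. The cone of $\operatorname{ad}$ is
$$\operatorname{Rel}_n(L,K)=\operatorname{Der}_n(L,K)\oplus K_{n-1},\qquad \delta(\theta,y)=(\operatorname{ad}y-D\theta,\ dy).$$
With $J\theta=(\theta,0)$ and $P(\theta,y)=y$, there is an exact sequence
$$\cdots\to H_nK\xrightarrow{\operatorname{ad}}H_n\operatorname{Der}(L,K)\xrightarrow{J}H_n\operatorname{Rel}(L,K)\xrightarrow{P}H_{n-1}K\to\cdots.\tag{1}$$
For a based map $f\colon X\to Y$, evaluation at the base point gives the exact sequence
$$\cdots\to\pi_{n+1}Y\xrightarrow{\partial}\pi_n\operatorname{map}_*(X,Y;f)\xrightarrow{j}\pi_n\operatorname{map}(X,Y;f)\xrightarrow{\omega}\pi_nY\to\cdots.\tag{2}$$

**Theorem.** *Let $\varphi\colon L\to K$ be a Lie model of $f$ with $L$ free, for example the Quillen minimal model. Assume that $X$ is finite or that $Y$ is rational. For $n\ge2$ there are homomorphisms*
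$$\Phi\colon\pi_n\operatorname{map}_*(X,Y;f)\to H_n\operatorname{Der}(L,K),\qquad \Psi\colon\pi_n\operatorname{map}(X,Y;f)\to H_n\operatorname{Rel}(L,K)$$
*which satisfy $\Psi j=J\Phi$ and become isomorphisms after tensoring with $\mathbb Q$. The rationalization of (2), down to $\pi_2Y$, is isomorphic to (1), down to $H_1K$.*

This is [LS, Theorems 4.1 and 4.4], in the arXiv numbering. Our maps are given by the same formulas as theirs (§6.1).

Their Theorem 4.1 is proved with target $Y_{\mathbb Q}$, and their Theorem 4.4 assumes $X$ finite. We cover both cases. Some such hypothesis is necessary: for $X=\Sigma\mathbb RP^\infty$ one can take $L=0$, while $\pi_3\operatorname{map}_*(X,BU;*)\cong\tilde K(\mathbb RP^\infty)$ is the group of 2-adic integers.

### Previous proofs

The case $f=\mathrm{id}$ goes back to Schlessinger–Stasheff [SS] and Tanré [T].

Lupton and Smith first construct a model of $S^n\times X$ by analysing free generators of a kernel. They then compute with the exponential automorphism of the dgl cylinder. An appendix transports relative homotopies from spaces, through Sullivan algebras, to dgl's.

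Later proofs first model the whole function space; see Buijs–Félix–Murillo [BFM1, BFM2], Lazarev [La] and Berglund [B1]. The shortest route I know has three steps:

1. Identify the function space with the Maurer–Cartan space of a complete dg Lie algebra [B1, Theorem 1.4].
2. Compute the homotopy groups of Maurer–Cartan spaces [B1, Theorem 1.1]. This step was simplified in [B2].
3. Identify the resulting twisted complex with derivations, as in [BS].

That route gives more, namely the full rational homotopy type. But its first two steps are substantial theorems beyond the foundations of the subject.

### What is new

The new contribution is the proof. It uses Quillen's equivalence only for sets of ordinary homotopy classes, and it rests on four observations.

- The model of $S^n\times X$ is a semidirect product. In that form it is visibly a model (Lemma 2).
- The kernel of $\lambda(B\times X)\to\lambda B\times\lambda X$ is acyclic, where $\lambda$ is Quillen's functor. This defines $\Phi$ and $\Psi$ without any dgl homotopy (§4).
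- Surjectivity follows by realizing *all* cycles at once on a wedge of spheres. This removes the need for relative homotopies (§5.1).
- The based case for $X$ is a direct summand of the free case for $X\vee X$ (§5.2).

The use of adjoints $S^n\times X\to Y$, and the last step of the injectivity argument, come from [LS]. Formula (3) below is the known description of $\operatorname{Rel}$ by $\operatorname{Ext}_{UL}(\mathbb Q,K)$; compare Gatsinzi [G] and Gatsinzi–Kwashira [GK].

## 2. Background

We use the theorem on which the notion of a Quillen model rests.

**Quillen's theorem** [Q, Theorem I]. *There is a functor $\lambda$ from simply connected based spaces to dgl's, with $\lambda(*)=0$, which becomes an equivalence of categories after inverting rational equivalences and quasi-isomorphisms. There is a natural isomorphism $\tau\colon\pi_n(Z)\otimes\mathbb Q\to H_{n-1}(\lambda Z)$, taking Whitehead products to brackets up to sign.*

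Write $\simeq$ for equality of maps in these localized categories. A *Lie model* of $f$ is a map $\varphi\colon L\to K$ together with quasi-isomorphisms $\rho\colon L\to\lambda X$ and $\rho_Y\colon K\to\lambda Y$ such that $\rho_Y\varphi\simeq\lambda f\circ\rho$. Lie models are also often defined through Sullivan models; the two conventions agree [M], [B2, Theorem 8.1].

We also use four standard facts. For the first three see [Q, II.5–6], and for the last see [HMR].

**(S1)** If $Y$ is rational, the morphisms $B\to Y$ of the localized category are the based homotopy classes.

**(S2)** If $F$ is free and $g_0\simeq g_1\colon F\to K$, then $g_i=p_iH$ for a dgl map $H\colon F\to K'$ and quasi-isomorphisms $p_0\simeq p_1\colon K'\to K$. Here $K'$ is a path object.

**(S3)** Wedges of CW complexes and free products of free dgl's are coproducts in the localized categories. Hence a free product of free models is a model of the wedge. The sphere $S^n$ has the model $\mathbb L(v)\to\lambda S^n$ sending $v$ to any cycle representing $\tau[\mathrm{id}]$.

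**(S4)** If $X$ is finite and $n\ge2$, then $Y\to Y_{\mathbb Q}$ induces isomorphisms on $\pi_n\otimes\mathbb Q$ of the based and free function spaces. This follows from the five lemma, by induction on the cells of $X$.

## 3. Two algebraic lemmas

Fix a free dgl $L=(\mathbb L(W),d)$. Let $U=T(W)$ be its enveloping algebra and $I$ the augmentation ideal. As a graded left $U$-module, $I$ is free on $W$. Modules are differential graded, and a dgl $K$ under $L$ is a module by $x\cdot y=[\varphi x,y]$.

Derivations make sense with values in any module $M$. Restriction to $L\subset I$ is an isomorphism of complexes
$$\operatorname{Hom}_U(I,M)\cong\operatorname{Der}(L,M).$$
Indeed, a module map restricts to a derivation and can be prescribed freely on $W$, while a derivation is determined by its values on $W$.

**Lemma 1.** *If $M$ is acyclic, so is $\operatorname{Der}(L,M)$. A quasi-isomorphism of dgl's under $L$ induces an isomorphism of the sequences (1).*

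*Proof.* Given a cycle $\theta$, we construct $\eta$ with $D\eta=\theta$ on a basis of $W$, by induction on degree. For a generator $w$, the element $dw$ involves only generators of lower degree. Hence $\theta(w)+(-1)^{|\eta|}\eta(dw)$ is defined and is a cycle. Let $\eta(w)$ be an element with this boundary.

For the second claim, apply the first to the mapping cone of the quasi-isomorphism, and then use the five lemma in (1). ∎

Let $R=U\oplus sI$ be the cone of the inclusion $I\subset U$, so that
$$d(sa)=a-s\,da,\qquad x\cdot sa=(-1)^{|x|}s(xa).$$
The augmentation $R\to U/I=\mathbb Q$ is a quasi-isomorphism. There is a bijection
$$\operatorname{Hom}_U(R,K)_k\cong\operatorname{Rel}_{k+1}(L,K),\qquad h\mapsto(\theta,y)=\big((-1)^{k+1}hs|_L,\ h(1)\big).\tag{3}$$
It respects differentials. Indeed $(Dh)(1)=dy$, and for $x\in L$ we have $h(x)=-[y,\varphi x]$, so
$$(-1)^k(Dh)(sx)=(-1)^kdh(sx)-h(x)+h(s\,dx)=(\operatorname{ad}y-D\theta)(x).$$

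Now let $V$ be a positively graded chain complex. Then $L$ acts on $V\otimes R$ through $R$, and hence by derivations on the free Lie algebra $\mathbb L(V\otimes R)$. Define
$$F(V)=\mathbb L(V\otimes R)\rtimes L.$$

**Lemma 2.**

(a) *The dgl $F(V)$ is free. Maps $F(V)\to K$ under $L$ correspond, naturally in $V$ and $K$, to degree one linear maps $z\colon V\to\operatorname{Rel}(L,K)$ with $zd=\delta z$.*

(b) *The augmentation of $R$ induces a quasi-isomorphism $q\colon F(V)\to\mathbb L(V)\times L$.*

(c) *Two maps $g_0,g_1\colon F(\mathbb Qv)\to K$ under $L$ that correspond to homologous cycles satisfy $g_0\simeq g_1$.*

*Proof.* (a) A map out of the semidirect product is a dgl map $\varphi\colon L\to K$ together with an $L$-equivariant dgl map $\mathbb L(V\otimes R)\to K$. The latter is the same as a module map $V\otimes R\to K$, that is, a chain map $V\to\operatorname{Hom}_U(R,K)$. Now apply (3).

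Ignoring differentials, $R$ is the free module on $\mathbb Q\oplus sW$. The same description of maps therefore shows that $F(V)$ is free on $W\oplus V\oplus(V\otimes sW)$.

(b) The map $V\otimes R\to V$ is a quasi-isomorphism onto a trivial module. Over $\mathbb Q$ the functor $\mathbb L$ is a natural retract of the tensor algebra functor, so it preserves quasi-isomorphisms.

(c) Let $V'$ have basis $v_0,v_1,u$ with $du=v_1-v_0$, and define $e_i\colon\mathbb Qv\to V'$ by $e_i(v)=v_i$. By (a), there is one map $H\colon F(V')\to K$ with $g_i=H\circ F(e_i)$ for $i=0,1$. The maps $e_0,e_1$ have a common left inverse $r$, which is a quasi-isomorphism. By (b), $F(r)$ is one too. Hence $F(e_0)\simeq F(e_1)$. ∎

When $V$ has zero differential and a basis $(v_i)$, we call the elements $z(v_i)$ *the cycles of* the corresponding map. For example, the cycles of $q$ are $(0,v_i)$.

## 4. The maps Φ and Ψ

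Fix the quasi-isomorphism $\rho\colon L\to\lambda X$. It makes $\lambda Z$ a dgl under $L$ for each space $Z$ under $X$. Until §6 we take $K=\lambda Y$ and $\varphi=\lambda f\circ\rho$.

The map $\lambda(B\times X)\to\lambda B\times\lambda X$ is a quasi-isomorphism, by naturality of $\tau$. The inclusions of the factors embed $\lambda B$ and $\lambda X$ in the source, and their elements map to $(b,0)$ and $(0,x)$ respectively. So the map is surjective, and its kernel $E_B$ is an acyclic ideal containing $[\lambda B,\lambda X]$. By Lemma 1:

> The complex $\operatorname{Der}(L,E_B)$ is acyclic, and it contains $\operatorname{ad}b$ for every $b\in\lambda B$.

Let $\beta\in\pi_nB$. A *standard cycle* for $\beta$ is a cycle $(\theta,b)\in\operatorname{Rel}_n(L,\lambda(B\times X))$ in which $b\in\lambda B$ represents $\tau\beta$ and $\theta$ takes values in $E_B$. One exists, since acyclicity lets us solve $D\theta=\operatorname{ad}b$.

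Suppose $(\theta',b+dc)$ is another, where $c\in\lambda B$. Then $\theta'-\theta-\operatorname{ad}c$ is a cycle of $\operatorname{Der}(L,E_B)$, hence a boundary $D\eta$. The two standard cycles therefore differ by
$$(\operatorname{ad}c+D\eta,\ dc)=\delta(-\eta,c).\tag{4}$$

Let $g\colon B\to\operatorname{map}(X,Y;f)$ be a based map. Its adjoint $G\colon B\times X\to Y$ restricts to $f$ on $X$. Put
$$\Psi_g(\beta)=\langle\lambda G\circ\theta,\ \lambda G(b)\rangle\in H_n\operatorname{Rel}(L,K).$$
If $g$ takes values in $\operatorname{map}_*(X,Y;f)$, then $\lambda G$ vanishes on $\lambda B$, and we also put
$$\Phi_g(\beta)=\langle\lambda G\circ\theta\rangle\in H_n\operatorname{Der}(L,K).$$
By (4), both classes are independent of the standard cycle. Standard cycles are preserved by sums and by maps $k\colon B'\to B$. Thus $\Psi_g$ is additive and $\Psi_{gk}=\Psi_g\circ k_\#$.

For $a\colon S^n\to\operatorname{map}(X,Y;f)$ define $\Psi[a]=\Psi_a[\mathrm{id}]$. This is well defined, because a based homotopy is a map $g$ out of $B=S^n\wedge[0,1]_+$, whose two ends represent the same element of $\pi_nB$. For every $g$ we now have
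$$\Psi(g_\#\beta)=\Psi_g(\beta).\tag{5}$$
Taking $B=S^n\vee S^n$ shows that $\Psi$ is additive. The same argument, with $\Phi_g$ in place of $\Psi_g$, defines the homomorphism $\Phi$. By construction,
$$\Psi j=J\Phi,\qquad P\Psi=\tau\omega.\tag{6}$$

Both maps are clearly natural in $Y$. They are also natural in $X$, for any $e\colon X'\to X$ and any map of free models $\epsilon\colon L'\to L$ with $\lambda e\circ\rho'=\rho\epsilon$. To see this, take standard cycles $(\theta,b)$ for $X$ and $(\theta',b)$ for $X'$. Then $\theta\epsilon$ and $\lambda(1\times e)\theta'$ have the same boundary in the acyclic complex $\operatorname{Der}(L',E_B)$, so they differ by a boundary.

## 5. The maps are isomorphisms

By (S4), Lemma 1 and naturality for $Y\to Y_{\mathbb Q}$, we may assume that $Y$ is rational. We show that $\Psi$ and $\Phi$ are then bijective.

### 5.1. The free function space

Let $B=\bigvee_iS^n$, and let $V$ have a basis $(v_i)$ in degree $n-1$. Choose standard cycles $(\theta_i,b_i)$ for the inclusions of the spheres. By Lemma 2(a) they are the cycles of a map under $L$,
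$$m\colon F(V)\to\lambda(B\times X).$$
Its composite with the projection to $\lambda B\times\lambda X$ has cycles $(0,b_i)$. That composite is therefore
$$F(V)\xrightarrow{q}\mathbb L(V)\times L\xrightarrow{(v_i\mapsto b_i)\times\rho}\lambda B\times\lambda X.$$
By Lemma 2(b) and (S3), it follows that $m$ is a quasi-isomorphism.

If $G$ is adjoint to $(a_i)\colon B\to\operatorname{map}(X,Y;f)$, then by (5) the cycles of $\lambda G\circ m$ represent the classes $\Psi[a_i]$.

**Injectivity.** Take $B=S^n$. Suppose $\Psi[a]=0$, and let $A$ be the adjoint of $a$. The constant map has adjoint $f\circ\mathrm{pr}_X$, so Lemma 2(c) gives
$$\lambda A\circ m\simeq\lambda(f\circ\mathrm{pr}_X)\circ m.$$
By Quillen's theorem and (S1), $A$ is homotopic to $f\circ\mathrm{pr}_X$. Thus $a$ is freely null-homotopic. It extends over the disc, so $[a]=0$.

**Surjectivity.** Let $B$ have one sphere for *every* cycle $z\in\operatorname{Rel}_n(L,K)$. Let $g_0\colon F(V)\to K$ be the map under $L$ whose cycle at $v_z$ is $z$. By Quillen's theorem and (S1), there is a map $G\colon B\times X\to Y$ with
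$$g_1:=\lambda G\circ m\simeq g_0.$$
Restricting to $L$ shows that $G|_X$ is based homotopic to $f$. By homotopy extension we may assume $G|_X=f$. Then $G$ is adjoint to a family $(a_z)$, and $g_1$ is a map under $L$.

Write $g_i=p_iH$ as in (S2), and regard $K'$ as a dgl under $L$ through $H|_L$. Both $p_0$ and $p_1$ are then quasi-isomorphisms under $L$. By Lemma 1,
$$t=(p_1)_*(p_0)_*^{-1}$$
is an automorphism of $H_n\operatorname{Rel}(L,K)$. The cycle of $H$ at $v_z$ is sent by $p_0$ to $z$, and by $p_1$ to a representative of $\Psi[a_z]$. Hence
$$\Psi[a_z]=t\langle z\rangle\qquad\text{for every cycle }z.$$
Since $t$ is onto, so is $\Psi$.

The homotopy $H$ need not be stationary on $L$, so $t$ need not be the identity. The argument works because one $t$ serves for all $z$.

### 5.2. The based function space

Consider $(f,f)\colon X\vee X\to Y$. Restriction to the second summand is a fibration
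$$\operatorname{map}(X\vee X,Y)\to\operatorname{map}(X,Y).$$
It has the section $u\mapsto(u,u)$. Its fibre over $f$ is $\operatorname{map}_*(X,Y)$, embedded by $u\mapsto(u,f)$.

By (S3), the free product $L\sqcup L$ is a model of $X\vee X$. Elements of $\operatorname{Rel}(L\sqcup L,K)$ are triples $(\theta_1,\theta_2,y)$. Restriction to $(\theta_2,y)$ has the chain section $(\theta,y)\mapsto(\theta,\theta,y)$, and its kernel consists of the triples $(\theta_1,0,0)$.

We obtain a diagram with exact rows:
$$\begin{array}{ccccccc}
0\to&\pi_n\operatorname{map}_*(X,Y;f)&\to&\pi_n\operatorname{map}(X\vee X,Y;(f,f))&\to&\pi_n\operatorname{map}(X,Y;f)&\to0\\
&\downarrow\Phi&&\downarrow\Psi&&\downarrow\Psi\\
0\to&H_n\operatorname{Der}(L,K)&\to&H_n\operatorname{Rel}(L\sqcup L,K)&\to&H_n\operatorname{Rel}(L,K)&\to0.
\end{array}$$
The right square commutes by naturality. For the left square, the image of a class $\alpha$ in $\pi_n\operatorname{map}_*(X\vee X,Y;(f,f))$ restricts to $\alpha$ and $0$ on the two summands. By naturality $\Phi$ sends it to $(\Phi\alpha,0)$, and $\Psi j=J\Phi$ then gives commutativity.

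Both maps $\Psi$ are bijective by §5.1. Hence $\Phi$ is bijective.

## 6. Arbitrary models and the exact sequence

### 6.1. Change of model

Let $\varphi\colon L\to K$ be any Lie model of $f$ with $L$ free. Applying (S2) to $\rho_Y\varphi\simeq\lambda f\circ\rho$ gives quasi-isomorphisms under $L$,
$$(K,\varphi)\to(\lambda Y,\rho_Y\varphi)\leftarrow(K',H)\to(\lambda Y,\lambda f\circ\rho).\tag{7}$$
By Lemma 1 they identify the sequences (1). Transporting $\Phi$ and $\Psi$ along (7) proves the first assertion of the theorem.

We now compare with the formulas of [LS]. Let $|v|=n-1$, and let $(S,v)$ be the cycle of the identity map of $F(\mathbb Qv)$. By Lemma 2(a) and its proof, $F(\mathbb Qv)$ is free on $W$, $v$ and $S(W)$. The cycle condition reads
$$dS(w)=[v,w]+(-1)^nS(dw).$$
This is exactly their model of $S^n\times X$. Their formulas are
$$\Psi[a]=\langle\mathcal L_A\circ S,\ \mathcal L_A(v)\rangle,\qquad\Phi[a]=\langle\mathcal L_A\circ S\rangle,$$
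where $\mathcal L_A$ is a model of the adjoint $A$, chosen compatibly with the model of $f$.

For $K=\lambda Y$, these are our definitions, with $\mathcal L_A=\lambda A\circ m$. For general $K$, represent the transported class by a cycle at each stage of (7), using cycles $(\theta,0)$ in the based case. By Lemma 2(c), the corresponding maps out of $F(\mathbb Qv)$ commute with (7) up to $\simeq$. The one with target $K$ is thus a model $\mathcal L_A$ of $A$ that extends $\varphi$ and satisfies the formulas.

### 6.2. The connecting map

By (6), it remains only to compare $\partial$ with $\operatorname{ad}$. We may again take $K=\lambda Y$.

Let $B$ be the $(n+1)$-disc, and let $\kappa\colon B\to S^{n+1}$ collapse its boundary. Fix a cycle $b\in\lambda S^n$ representing $\tau[\mathrm{id}]$. Since $\lambda B$ is acyclic, the image of $b$ in $\lambda B$ is a boundary $du$. Then $\lambda\kappa(u)$ is a cycle. Its class is $c_n\tau[\mathrm{id}]$, for a number $c_n\in\mathbb Q$ independent of $X$, $Y$ and $f$.

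Given $\gamma\colon S^{n+1}\to Y$, lift $\gamma\kappa$ to a based map $g\colon B\to\operatorname{map}(X,Y;f)$, with adjoint $G$. Then $\partial[\gamma]=[g|_{S^n}]$. Take a standard cycle $(\theta,b)$ for $S^n$ and push it into $\lambda(B\times X)$. There $\theta-\operatorname{ad}u$ is a cycle of $\operatorname{Der}(L,E_B)$, hence a boundary. Applying $\lambda G$ gives
$$\Phi\,\partial[\gamma]=\langle\operatorname{ad}\lambda G(u)\rangle=c_n\operatorname{ad}(\tau[\gamma]).\tag{8}$$

To see that $c_n\ne0$, let $f$ be the inclusion $S^2\to Y=(S^{n+1}\vee S^2)_{\mathbb Q}$. If $c_n=0$, then $\partial=0$ on $\pi_{n+1}Y$, because $\Phi$ is injective. The map $S^{n+1}\vee S^2\to Y$ would then extend over $S^{n+1}\times S^2$. This is impossible, since the Whitehead product of the two inclusions is nonzero by (S3).

Finally, multiply the three maps $\Phi,\Psi,\tau$ defined on $\pi_n$ by $c_2\cdots c_{n-1}$, the empty product being $1$. By (6) and (8), they form an isomorphism from the rationalization of (2) to (1), down to $\pi_2Y\otimes\mathbb Q\cong H_1K$. This completes the proof of the theorem. ∎
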